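# Diffusion and almost sure revivals in a driven lattice with telegraph noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long-time dynamics of a tight-binding chain in a uniform electric field made of a bounded drive and random telegraph noise. The drive may be periodic or aperiodic, and the noise may have any nonzero strength and switching rates. The noise-averaged propagator always becomes a diffusive Gaussian, with an explicit diffusion constant for periodic drives. The previously reported noise-induced dynamical localization is therefore a transient. Single noise realizations behave very differently from their average. With probability one, every initial state revives infinitely often and with arbitrary accuracy, even when the clean system is ballistic. For periodic drives, the best revival up to time $t$ has infidelity of order $(\ln t)^{-2}$, and we derive its limiting distribution. A second hopping range, however weak, removes the revivals. We also obtain the growth law and the fluctuations of the entanglement entropy of a domain wall.

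## I. Introduction

A uniform electric field can stop a particle on a lattice from spreading. A static field produces Bloch oscillations, and a suitably tuned periodic field produces dynamical localization [1,2]. Related effects occur for aperiodic drives [3]. All of them rely on a cancellation of phases, so their stability against fluctuations of the field is a natural concern.

Bhakuni, Dattagupta and Sharma studied a telegraph field and found ballistic motion for rapid switching [4]. Tiwari, Bhakuni and Sharma added a square wave drive [5]. They proposed a closed form for the averaged propagator and analyzed it in the rapid relaxation regime. They concluded that biased noise can either destroy or induce dynamical localization. They also noticed a slow damping of the oscillations, but did not determine the final transport law. Later work treated fields with a frozen random amplitude [6], spatially correlated phase kicks [7], and monitoring of one site [8]. Diffusion is known for independent dephasing on every site [8,9] and for spatially homogeneous Markov potentials [10]. These results do not cover a noisy electric field, where a single random signal acts coherently on the whole chain.

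We treat the model of Ref. [5] without the rapid relaxation approximation and for every bounded drive. There are three main findings.

1. The averaged propagator is asymptotically Gaussian, with variance of order $t$. No tuning gives either localization or ballistic motion.
2. The wave packet does not self-average. Combined with the known entropy of the clean chain, this gives entanglement growth $\frac1{12}\ln t$ with universal fluctuations.
3. Almost every noise realization has arbitrarily accurate revivals. We find their limiting statistics for periodic drives, and show that they disappear when two or more hopping ranges are present.

The analysis maps the evolution operator to a classical path in the plane. The deterministic form of this map is known [1,2,11]. Without an ac drive, the path is that of a self-propelled particle with a two-valued turning rate, whose diffusion constant was studied in Ref. [12]. We use the transfer operator approach of Nagaev [13] and the moment method of Darling and Kac [14]. The closest precedent for our revival statistics is the work of Pène and Saussol on returns of planar random walks to small discs [15].

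Section II defines the model, and Section III derives the observables and the exact averaged propagator. Section IV recalls the clean limit. Section V presents the results with noise, and Section VI summarizes them. The proofs are in the Appendices.

## II. Model Hamiltonian

On the infinite chain, with $\hbar=e=1$ and unit lattice constant, we take

$$
H(t)=-\frac{\Delta}{4}(\hat K+\hat K^\dagger)+[F(t)+\xi(t)]\hat N, \tag{1}
$$

where $\hat K=\sum_n|n\rangle\langle n+1|$, $\hat N=\sum_n n|n\rangle\langle n|$ and $\Delta>0$. The drive $F$ is any deterministic measurable function with $|F|\le F_{\max}$.

The noise $\xi$ is a stationary telegraph process with levels $\pm\mu$, where $\mu>0$. It leaves $+\mu$ at rate $\sigma>0$ and leaves $-\mu$ at rate $\tau>0$. Its relaxation matrix, stationary distribution, mean rate and bias are

$$
W=\begin{pmatrix}-\sigma&\tau\\ \sigma&-\tau\end{pmatrix},\quad
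p=\frac1{2\gamma}\begin{pmatrix}\tau\\ \sigma\end{pmatrix},\quad
\gamma=\frac{\sigma+\tau}{2},\quad \delta p=\frac{\tau-\sigma}{2\gamma}.
$$

We write $\mathbb E$ and $\mathbb P$ for averages and probabilities over the noise. The letters $c$ and $C$ denote positive constants that depend only on the model parameters and may change from line to line.

Set $v=\Delta/2$ and define

$$
\eta(t)=\int_0^t[F(s)+\xi(s)]\,ds,\qquad Z_t=v\int_0^t e^{i\eta(s)}ds. \tag{2}
$$

Since $[\hat K,\hat K^\dagger]=0$ and $e^{i\eta\hat N}\hat K^\dagger e^{-i\eta\hat N}=e^{i\eta}\hat K^\dagger$, the evolution operator in each realization is

$$
U(t)=e^{-i\eta(t)\hat N}\exp\Big[\frac i2\big(Z_t\hat K^\dagger+\bar Z_t\hat K\big)\Big]. \tag{3}
$$

The point $Z_t$ moves in the complex plane with speed $v$ and turns at the rate $F+\xi$.

## III. Observables

For a particle starting at $n=0$, Eq. (3) gives

$$
\mathcal P_n(t)=J_n(|Z_t|)^2,\qquad \sum_n n^2\mathcal P_n(t)=\tfrac12|Z_t|^2. \tag{4}
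$$

The averaged propagator $\tilde{\mathcal P}_n=\mathbb E\mathcal P_n$ thus has variance $\Sigma(t)/2$, where $\Sigma(t)=\mathbb E|Z_t|^2$.

To carry out the average, we use Neumann's addition theorem:

$$
\sum_n e^{iqn}\mathcal P_n(t)=J_0\big(2|Z_t|\sin\tfrac q2\big)
=\int_0^{2\pi}\frac{dx}{2\pi}\exp\Big[i\Delta\sin\tfrac q2\int_0^t\cos(x+\eta(s))\,ds\Big]. \tag{5}
$$

Insert the factor $e^{il(x+\eta(t))}\mathbf 1\{\xi(t)=\pm\mu\}$ in the last integral and average over the noise. This defines a two-component vector $Q_l(q,t)$ for each integer $l$. Differentiation and the Markov property give

$$
\dot Q_l=\big[W+il(F(t)+\mu\sigma_z)\big]Q_l+\frac{i\Delta}{2}\sin\frac q2\,(Q_{l+1}+Q_{l-1}),\qquad Q_l(q,0)=\delta_{l0}\,p, \tag{6}
$$

$$
\tilde{\mathcal P}_n(t)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{-iqn}\,(1,1)\,Q_0(q,t). \tag{7}
$$

Here $\sigma_z$ is a Pauli matrix. These equations are exact. The terms proportional to $l$ generate a unitary evolution and the others are bounded, so the Dyson series converges at all times.

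We also need the phase correlation $\chi(u)=\mathbb E\exp(i\int_0^u\xi\,ds)=(1,1)e^{(W+i\mu\sigma_z)u}p$. Its Laplace transform is

$$
\int_0^\infty e^{-zu}\chi(u)\,du=\frac{z+2\gamma+i\mu\delta p}{z^2+2\gamma z+\mu^2-2i\gamma\mu\delta p}. \tag{8}
$$

The poles are $-\gamma\pm\nu$, with $\nu^2=\gamma^2-\mu^2+2i\gamma\mu\delta p$. Both have negative real part, by Eq. (A1) below.

Equation (7) differs from the closed form of Ref. [5]. There, $e^{i\eta(s)}$ is replaced by its noise-evolution matrix inside the exponent, which does not preserve correlations between different times. The resulting coefficients are integrals of $e^{(-\gamma\pm\nu)s}$ times a phase, and they converge as $t\to\infty$. That expression therefore tends to a fixed normalized profile. Theorem 1 below shows that the true $\tilde{\mathcal P}_n$ tends to zero, so the closed form is only a finite-time approximation.

Our second observable is the entanglement entropy $S(t)$ between the two halves of the chain, for free fermions that initially fill the sites $n\le0$. By Eq. (3), the correlation matrix on $m,n\ge1$ equals, up to a diagonal unitary transformation,

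$$
C_{mn}=\sum_{j\ge0}J_{m+j}(R)J_{n+j}(R),\qquad R=|Z_t|.
$$

Hence $S(t)=S_0(|Z_t|)$, where $S_0$ is the entropy function of a field-free melting domain wall [11]. Subadditivity over sites and the bound $|J_j(R)|\le(R/2)^j/j!$ show that $S_0$ is locally bounded and vanishes as $R\to0$. At large $R$,

$$
S_0(R)=\tfrac16\ln R+S_*+o(1), \tag{9}
$$

with a constant $S_*$ [16]. Equation (9) is established in the literature by field theory and numerical checks. We take it as an input, and only Eqs. (17) and (18) depend on it.

## IV. The driven clean system

Let $F$ have period $T=2\pi/\omega$ and mean $\epsilon$, and put $\varphi(t)=\int_0^tF\,ds$. The sideband weights

$$
w_m=\Big|\frac1T\int_0^Te^{i\varphi(t)-i(\epsilon+m\omega)t}dt\Big|^2 \tag{10}
$$

sum to one. For the square wave $F=\epsilon\pm A$ with $\alpha=A/\omega>0$, direct integration gives

$$
w_m=\left[\frac{2\alpha\sin[\pi(\alpha-m)/2]}{\pi(\alpha^2-m^2)}\right]^2, \tag{11}
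$$

with $w_m=1/4$ when $m=\pm\alpha$.

Without noise, termwise integration in Eq. (2) gives the familiar two cases. If $\epsilon+m\omega=0$ for some $m$ with $w_m\ne0$, then $|Z_t|$ grows linearly and $\mathcal P_0(t)\to0$. Otherwise $Z_t$ is bounded and the particle is localized.

## V. Effect of stochastic noise

### A. Averaged transport

**Theorem 1.** *For every bounded drive, $ct\le\Sigma(t)\le Ct$ at large $t$. Uniformly in $n$,*

$$
\tilde{\mathcal P}_n(t)=\frac{e^{-n^2/\Sigma(t)}}{\sqrt{\pi\Sigma(t)}}+O\Big(\frac{\ln^2t}{t}\Big). \tag{12}
$$

*For a periodic drive, $\Sigma(t)=4Dt+O(1)$, where*

$$
D=\frac{\Delta^2}{8}\sum_m w_m\,\ell(\epsilon+m\omega)>0, \tag{13}
$$

$$
\ell(x)=\frac{2\gamma\mu^2(1-\delta p^2)}{(x^2-\mu^2)^2+4\gamma^2(x+\mu\delta p)^2}. \tag{14}
$$

The function $\ell$ is the Anderson–Kubo line shape [17]. For site dephasing, the analogous sideband sum contains a Lorentzian instead [8,9].

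Consider the rapid relaxation limit $\gamma\to\infty$ with the other parameters fixed. Put $\Gamma=\mu^2(1-\delta p^2)/2\gamma$ and $\Omega_m=\epsilon+\mu\delta p+m\omega$. Then $\ell(-\mu\delta p)=1/\Gamma$, while $\ell(x)/\Gamma$ increases to $(x+\mu\delta p)^{-2}$ at every other $x$. Therefore

$$
D\sim
\begin{cases}
\dfrac{\Delta^2w_m}{8\Gamma}, & \text{if }\Omega_m=0\text{ for some }m\text{ with }w_m\ne0,\\[3mm]
\dfrac{\Delta^2\Gamma}{8}\displaystyle\sum_{m:\,w_m\ne0}\frac{w_m}{\Omega_m^2}, & \text{otherwise.}
\end{cases} \tag{15}
$$

The two phases of Ref. [5] are thus two diffusive regimes. To see this, take a square wave with $\epsilon=0$, and let $\mu\delta p\ne\pm A$ be an odd multiple of $\omega$. For odd $A/\omega$, Eq. (11) gives the second case, $D\propto1/\gamma$, which appears at finite times as noise-induced localization. For even $A/\omega$ it gives the first case, $D\propto\gamma$, which appears as noise-induced delocalization.

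For $F=0$ and $\delta p=0$, Eq. (13) gives exactly $D=\Delta^2\gamma/4\mu^2$. The ballistic motion of Ref. [4] is therefore also a transient at finite $\gamma$.

### B. Fluctuations and entanglement

**Theorem 2.** *For every bounded drive,*

$$
|Z_t|^2/\Sigma(t)\longrightarrow\mathcal E \tag{16}
$$

*in distribution, where $\mathcal E$ is exponential with mean one. Given Eq. (9),*

$$
S(t)-\tfrac1{12}\ln\Sigma(t)-S_*\longrightarrow\tfrac1{12}\ln\mathcal E \tag{17}
$$

*in distribution and in all moments. In particular, with Euler's constant $\gamma_E$,*

$$
\mathbb ES(t)=\frac{\ln\Sigma(t)-\gamma_E}{12}+S_*+o(1),\qquad \operatorname{Var}S(t)\to\frac{\pi^2}{864}. \tag{18}
$$

By Eqs. (4) and (16), the squared width of the packet has relative fluctuations of order one at arbitrarily late times. The entropy has Gumbel fluctuations. Its growth coefficient and limiting variance are independent of the drive and the noise parameters.

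### C. Noise-induced revivals

We measure the best late revival by its infidelity,

$$
I(t)=1-\max_{\ln t\le s\le t}\mathcal P_0(s).
$$

The lower cutoff excludes the initial transient. Let $\Lambda(t)$ be the length of the set $\{Z_s:0\le s\le t\}$, with retraced arcs counted once.

**Theorem 3.**

*(i) For every bounded drive, with probability one there are times $t_j\to\infty$ such that $U(t_j)\psi\to\psi$ for every single-particle state $\psi$, and $S(t_j)\to0$. With probability one, $|Z_t|$ is also unbounded. Thus*

$$
\limsup_{t\to\infty}\mathcal P_0(t)=1,\qquad \liminf_{t\to\infty}\mathcal P_0(t)=0. \tag{19}
$$

*(ii) For a periodic drive, the limit $\theta=\lim_{t\to\infty}\mathbb E\Lambda(t)/(vt)$ exists and lies in $(0,1]$. For every $x>0$,*

$$
\lim_{t\to\infty}\mathbb P\Big(\sqrt{2I(t)}\,\ln t>x\Big)=\Big(1+\frac{\theta\Delta}{4\pi D}\,x\Big)^{-1}. \tag{20}
$$

*(iii) Replace the hopping in Eq. (1) by a finite sum $-\frac14\sum_{l\ge1}\Delta_l(\hat K^l+\hat K^{\dagger l})$ with at least two nonzero real coefficients. Then, for every bounded drive, $\sup_n\mathcal P_n(t)\to0$ with probability one.*

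The mechanism is the distinction between recurrent and transient random walks. With one hopping range, $Z_t$ diffuses in two dimensions and returns to every neighborhood of the origin. By Eq. (3), each return refocuses all initial states at once. With two ranges the walk is four-dimensional and escapes.

In particular, a ballistic clean chain, whose return probability decays to zero, acquires infinitely many revivals under arbitrarily weak noise. The revival times depend on the realization, so they are invisible in the average $\tilde{\mathcal P}_0(t)\propto t^{-1/2}$.

## VI. Summary and Conclusion

Telegraph noise in a uniform field gives diffusion on average for every bounded drive. Tuning the bias can change the diffusion constant by a large factor, but cannot make it zero or infinite. In a single realization, unbounded excursions alternate with arbitrarily accurate revivals. For periodic drives the best revival obeys Eq. (20), whose scale is set by $D$ and by the geometric constant $\theta$. We have not evaluated $\theta$ in closed form.

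The results concern noninteracting particles on an infinite chain. Theorem 3(iii) shows that the revivals are sensitive to the band structure. How long they persist under weak further-neighbor hopping or weak interactions remains to be determined.

## Appendix A: Transfer operator estimates

The state $Y_t=(\eta(t)\bmod2\pi,\ \xi(t)/\mu)$ is a time-inhomogeneous Markov process. It preserves the product of the uniform measure and $p$. Let $\langle f\rangle$ denote the average in this measure, and let $\Pi f$ be the constant function $\langle f\rangle$.

For $\kappa\in\mathbb C$, write $\kappa\cdot z=\operatorname{Re}(\bar\kappa z)$ and define

$$
[G_\kappa(s,t)f](y)=\mathbb E\big[e^{i\kappa\cdot(Z_t-Z_s)}f(Y_t)\,\big|\,Y_s=y\big].
$$

These operators compose over consecutive time intervals. They are contractions in the supremum norm, which we use throughout. Put $k=|\kappa|$, $h=t-s$ and $\Sigma(s,t)=\mathbb E|Z_t-Z_s|^2$.

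**Lemma 1.** *Uniformly in $s$,*

$$
\|G_0(s,t)-\Pi\|\le Ce^{-ch}, \tag{A1}
$$

$$
\|G_\kappa(s,t)\|\le Ce^{-c\min(k^2,1)h}, \tag{A2}
$$

$$
\|G_\kappa(s,t)-e^{-k^2\Sigma(s,t)/4}\,\Pi\|\le C(k+k^3h+e^{-ch})\qquad(k\le1). \tag{A3}
$$

*Moreover, $ch\le\Sigma(s,t)\le Ch$ for large $h$.*

*Proof of (A1).* Take an interval of length $h_0=2\pi/\mu$ and start in level $a=\pm1$. A path with one switch, at elapsed time $u$, ends in level $-a$ with noise phase $a\mu(2u-h_0)$. A path with two switches, at $t_1$ and $t_1+u$ with $t_1,u\in(0,h_0/2)$, ends in level $a$ with noise phase $a\mu(h_0-2u)$.

In both cases the switching times have a density bounded below, and the phase sweeps the whole circle. The drive only adds a deterministic shift. The transition probability thus dominates a fixed positive multiple of the invariant measure. This is Doeblin's condition, which gives (A1).

*Proof of (A2).* It suffices to show that $\|G_\kappa\|\le1-c\min(k^2,1)$ on a unit interval, which we shift to $[0,1]$. Fix the initial state, with level $a$, and fix $\kappa\ne0$.

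Consider paths with exactly two switches, at $t_1$ and $t_1+u$. Their density on the triangle $0<t_1<t_1+u<1$ is bounded below and is independent of $t_1$. The final state $Y_1$ is also independent of $t_1$.

Let $\psi(s)$ be the angle $\eta(s)-\arg\kappa$ of the path without switches, and let $X=\kappa\cdot(Z_1-Z_0)/k$. Moving $t_1$ at fixed $u$ changes the angle only between the two switches, so

$$
\partial_{t_1}X=-2a\mu v\int_{t_1}^{t_1+u}\sin[\psi(s)-2a\mu(s-t_1)]\,ds. \tag{A4}
$$

This cannot vanish identically. If it did, dividing by $u$ and letting $u\to0$ would give $\sin\psi\equiv0$. Then $\psi$ would be constant, and the integral would be $\pm\int_0^u\sin(2\mu s)\,ds$, which is nonzero for small $u$.

The functions $\psi$ have Lipschitz constant at most $F_{\max}+\mu$. Modulo $2\pi$, they lie in a compact set by the Arzelà–Ascoli theorem. Hence $\max|\partial_{t_1}X|\ge c$ uniformly. The derivative is also uniformly Lipschitz in $(t_1,u)$. The triangle therefore contains an axis-parallel square of side $c$ on which $|\partial_{t_1}X|\ge c$.

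Condition on this square and on $u$. Then $Y_1$ is fixed, $t_1$ is uniform, and $X$ has a density bounded by $C$ and supported in $[-v,v]$. For real $\beta$ and $0<d<1$, the set

$$
\{x\in[-v,v]:\operatorname{dist}(kx-\beta,2\pi\mathbb Z)<d\}
$$

has length at most $(2d/k)(kv/\pi+2)$. With $d$ a small multiple of $\min(k,1)$, its conditional probability is at most $1/2$ for every $\beta$. The conditional mean of $e^{ikX}$ then has modulus at most $(1+\cos d)/2$.

The square has probability at least $c$, and all other paths contribute at most their probability. This gives the required contraction.

*Bounds on $\Sigma$.* We have

$$
\Sigma(s,t)=2v^2\int_s^tds'\int_{s'}^tdt'\ \mathbb E\cos[\eta(t')-\eta(s')]. \tag{A5}
$$

By (A1), the integrand decays exponentially in $t'-s'$. Hence $\Sigma(s,t)\le Ch$, and

$$
\Sigma(s,t)=\Sigma(s,s')+\Sigma(s',t)+O(1)\qquad(s\le s'\le t). \tag{A6}
$$

For the lower bound, take $k^2=C_0/h\le1$ with $C_0$ large. Then (A2) gives

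$$
1-\tfrac12k^2\Sigma(s,t)\le\operatorname{Re}\mathbb Ee^{i\kappa\cdot(Z_t-Z_s)}\le\tfrac12,
$$

so $\Sigma(s,t)\ge h/C_0$.

*Proof of (A3).* Let $V$ be multiplication by $iv\,\kappa\cdot e^{i\eta}$. Then $\|V\|\le vk$ and $\Pi V\Pi=0$. Fix $t$ and $\|f\|\le1$, and put $f_s=G_\kappa(s,t)f$ and $m(s)=\langle f_s\rangle$. Duhamel's formula reads

$$
f_s=G_0(s,t)f+\int_s^tG_0(s,s')Vf_{s'}\,ds'.
$$

Applying $\Pi$ and $1-\Pi$ gives

$$
m'(s)=-\langle V(f_s-m(s))\rangle,
$$

$$
f_s-m(s)=[G_0(s,t)-\Pi]f+\int_s^t[G_0(s,s')-\Pi]Vf_{s'}\,ds'. \tag{A7}
$$

By (A1), $\|f_s-m(s)\|\le C(k+e^{-c(t-s)})$. Also $|m'|\le Ck$. For $s'\ge s$ it follows that

$$
\|f_{s'}-m(s)\|\le C\big[k(1+s'-s)+e^{-c(t-s')}\big].
$$

Replacing $f_{s'}$ by $m(s)$ in (A7) therefore yields

$$
m'(s)=-m(s)\int_s^t\langle VG_0(s,s')V1\rangle\,ds'+O\big(k^3+ke^{-c(t-s)}\big).
$$

Averaging over the uniform angle gives

$$
\langle VG_0(s,s')V1\rangle=-\tfrac12v^2k^2\,\mathbb E\cos[\eta(s')-\eta(s)].
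$$

By (A5), the integral over $s'$ equals $\frac14k^2\partial_s\Sigma(s,t)$.

We solve this scalar equation backward from $m(t)=\langle f\rangle$. The factor $e^{-k^2[\Sigma(s,t)-\Sigma(s',t)]/4}$ that multiplies the error is bounded, by (A6). Thus

$$
m(s)=e^{-k^2\Sigma(s,t)/4}\langle f\rangle+O(k+k^3h).
$$

Together with the bound on $f_s-m(s)$, this proves (A3). ∎

**Lemma 2.** *Let $\Phi(z,y)$ be smooth in $z$, with Fourier transform $\hat\Phi(\kappa,y)$. Suppose that*

$$
\sup_y\int|\Phi(z,y)|\,d^2z\le M_1,\qquad\int\sup_y|\hat\Phi(\kappa,y)|\,d^2\kappa\le M_2.
$$

*Put $\mathcal J=\mathbb E[\Phi(z_0+Z_t-Z_s,Y_t)\mid Y_s=y]$. For $h\ge1$, uniformly in $s$, $y$ and $z_0$,*

$$
|\mathcal J|\le C(M_1/h+M_2e^{-ch}). \tag{A8}
$$

*If also $R\ge1$, $|z_0|\le R$, and $\Phi$ vanishes for $|z|>R$, then for large $h$,*

$$
\mathcal J=\frac{\int\langle\Phi(z,\cdot)\rangle\,d^2z}{\pi\Sigma(s,t)}+O\big(M_1Rh^{-4/3}+M_2e^{-ch}\big). \tag{A9}
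$$

*Proof.* Fourier inversion gives

$$
\mathcal J=(2\pi)^{-2}\int e^{i\kappa\cdot z_0}\,[G_\kappa(s,t)\hat\Phi(\kappa,\cdot)](y)\,d^2\kappa.
$$

By (A2), the regions $k\le1$ and $k>1$ give the two terms of (A8).

For (A9), let $k_0=C_0\sqrt{\ln h/h}$ with $C_0$ large. The region $k_0<k\le1$ contributes $O(M_1h^{-2})$. For $k\le k_0$, use (A3) and

$$
|e^{i\kappa\cdot z_0}\hat\Phi(\kappa,y)-\hat\Phi(0,y)|\le2RkM_1.
$$

The integrated error is $O(M_1Rh^{-3/2}\ln^{5/2}h)$. The remaining Gaussian integral equals $1/(\pi\Sigma(s,t))+O(h^{-2})$. ∎

Taking $\Phi$ to be a smooth bump of width $r$ gives, for all $r>0$,

$$
\mathbb P\big(|z_0+Z_t-Z_s|\le r\,\big|\,Y_s\big)\le C(r^2/h+e^{-ch}). \tag{A10}
$$

For $r\le1$ we also have

$$
\mathbb P\Big(\min_{t\le t'\le t+1}|Z_{t'}-Z_s|\le r\Big)\le C(r/h+e^{-ch}). \tag{A11}
$$

Indeed, put $r'=\max(r,e^{-ch/2})$, with $c$ from (A10). Since the speed is $v$, the event implies $|Z_{t'}-Z_s|\le2r'$ at one of $C/r'$ fixed grid times. Summing (A10) over these times gives (A11) with a smaller $c$.

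## Appendix B: Calculation of the probability propagator and the entropy

*Proof of Theorem 1.* The bounds on $\Sigma$ are part of Lemma 1. By Eq. (5), $\sum_ne^{iqn}\tilde{\mathcal P}_n$ is the average of $\mathbb Ee^{i\kappa\cdot Z_t}$ over the circle $k=2|\sin(q/2)|$.

Let $q_0=C_0\sqrt{\ln t/t}$ with $C_0$ large. For $q_0<|q|\le\pi$, this transform is $O(t^{-2})$ by (A2). The Gaussian $e^{-\Sigma(t)q^2/4}$ has an equally negligible tail. For $|q|\le q_0$, (A3) shows that the two differ by $O(|q|+|q|^3t+e^{-ct})$. Fourier inversion gives Eq. (12).

For a periodic drive, write (A5) as

$$
\Sigma(t)=2v^2\operatorname{Re}\int_0^tds\int_0^{t-s}du\ e^{i[\varphi(s+u)-\varphi(s)]}\chi(u).
$$

Since $\chi$ decays exponentially, extending the inner integral to infinity costs $O(1)$. That integral is then periodic in $s$. By Parseval's identity, the period average of the phase factor is $\sum_mw_me^{i(\epsilon+m\omega)u}$.

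Finally, Eq. (8) at $z=-ix$ gives

$$
\operatorname{Re}\int_0^\infty e^{ixu}\chi(u)\,du
=\operatorname{Re}\frac{2\gamma+i(\mu\delta p-x)}{\mu^2-x^2-2i\gamma(x+\mu\delta p)}=\ell(x).
$$

This proves Eq. (13). ∎

*Proof of Theorem 2.* By (A3), the characteristic function of $Z_t/\sqrt{\Sigma(t)}$ tends to $e^{-k^2/4}$. The limit is a standard complex Gaussian, whose squared modulus is $\mathcal E$.

Put $X_t=\max(|Z_t|^2,1)/\Sigma(t)$. By Eq. (9),

$$
S(t)=\tfrac1{12}\ln\Sigma(t)+S_*+\tfrac1{12}\ln X_t+e(|Z_t|),
$$

where the remainder $e$ is bounded and vanishes at infinity. Equation (16) gives convergence in distribution.

Next, $\mathbb P(X_t\le u)=0$ for $u<1/\Sigma(t)$, and (A10) gives $\mathbb P(X_t\le u)\le Cu$ otherwise. Also $\mathbb EX_t\le2$ at large $t$. Hence $\ln X_t$ has uniformly exponential tails, and all its moments converge. Equation (18) follows from $\mathbb E\ln\mathcal E=-\gamma_E$ and $\operatorname{Var}\ln\mathcal E=\pi^2/6$. ∎

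## Appendix C: Calculation of the revival statistics

### 1. Recurrence: proof of Theorem 3(i)

Fix $0<r<1$. Call an integer time $n$ a return if $|Z_n|\le r$ and $|e^{i\eta(n)}-1|\le r$. Condition on the history up to an integer time $s$, and let $\mathcal N_t$ count the returns in $(s,t]$.

Apply (A9) to a fixed bump supported in the return set. For large $t$, it gives $\mathbb E\mathcal N_t\ge c_r\ln t$. How large $t$ must be depends on the history, but $c_r>0$ does not. The Markov property and (A10) give $\mathbb E\mathcal N_t^2\le C\ln^2t$.

By the Cauchy–Schwarz inequality, the conditional probability of a later return is at least $c_r^2/C$, for every $s$ and every history. Lévy's zero–one law then shows that a return after any fixed time has probability one.

Letting $r\to0$ along a sequence gives times $t_j\to\infty$ with $Z_{t_j}\to0$ and $e^{i\eta(t_j)}\to1$. Equation (3) implies $\|U(t)-e^{-i\eta(t)\hat N}\|\le|Z_t|$. Hence $U(t_j)\to1$ strongly, and $S(t_j)=S_0(|Z_{t_j}|)\to0$.

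Finally, $\mathbb P(\sup_s|Z_s|\le R)\le\mathbb P(|Z_t|\le R)\to0$ for every $R$, so $Z_t$ is almost surely unbounded. ∎

### 2. Area swept by the path

Let the drive be periodic. Write $\mathcal A_j=\{Z_s:jT\le s\le(j+1)T\}$, and let $\mathcal A_j^r$ be its closed $r$-neighborhood. Let $\alpha_n(r)$ be the mean area of $\mathcal A_0^r\cup\dots\cup\mathcal A_{n-1}^r$, with $\alpha_0=0$. The following lemma adapts the Kesten–Spitzer–Whitman argument for the range of a random walk [18].

**Lemma 3.** *The constant $\theta$ exists and lies in $(0,1]$. If $r\to0$, $n\to\infty$ and $r\ln n\to0$, then*

$$
\alpha_n(r)=(1+o(1))\,2rv\theta nT. \tag{C1}
$$

*Proof.* Cover $\mathcal A_0^r$ by $C/r$ discs of radius $2r$, centered on the path at fixed grid times. Applying (A11) to each disc gives

$$
\mathbb E\operatorname{area}(\mathcal A_0^r\cap\mathcal A_j^r)\le Cr(r/j+e^{-cj}),\qquad j\ge1. \tag{C2}
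$$

The finitely many $j$ with $(j-1)T<1$ are absorbed in the constant.

A time shift by $T$ preserves the law of the path up to a rigid motion. Therefore $d_j(r)=\alpha_{j+1}(r)-\alpha_j(r)$ is the mean area of the part of $\mathcal A_0^r$ outside $\mathcal A_1^r\cup\dots\cup\mathcal A_j^r$. By (C2),

$$
0\le d_j(r)-d_{j'}(r)\le Cr(r\ln n+e^{-cj}),\qquad j\le j'\le n. \tag{C3}
$$

For a Lipschitz image of a compact interval in the plane, the area of the $r$-neighborhood divided by $2r$ tends to its one-dimensional Hausdorff measure [19]. For fixed $j$, these ratios are uniformly bounded by the covering above. Dominated convergence gives

$$
\frac{d_j(r)}{2r}\to e_j:=\mathbb E\Lambda((j+1)T)-\mathbb E\Lambda(jT).
$$

The $e_j$ decrease and lie in $[0,vT]$. Their limit is thus $v\theta T$, with $\theta$ as defined in Theorem 3. Averaging (C3) over $j'$, and then letting $j\to\infty$, gives $\alpha_n(r)/(2rnT)\to v\theta$.

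It remains to show that $\theta>0$. Apply the Cauchy–Schwarz inequality to $\sum_{j<n}\mathbf 1_{\mathcal A_j^r}$, integrated over the plane and the noise. With (C2), this gives

$$
[n\alpha_1(r)]^2\le\alpha_n(r)\,Cnr(1+r\ln n).
$$

Since $e_0>0$, we have $\alpha_1(r)\ge cr$ for small $r$. Hence $\alpha_n(r)\ge cnr$. ∎

### 3. The best revival: proof of Theorem 3(ii)

Fix $x>0$ and set

$$
r=\frac{x}{\ln t},\qquad g=T\lceil\ln^2(1/r)\rceil,\qquad L=T\lceil\ln^4(1/r)\rceil,\qquad B=L+g.
$$

Divide time into blocks $[jB,jB+L]$, separated by gaps of length $g$. Let $E_j$ be the event that $|Z_s|\le r$ somewhere in block $j$. Let $\mathcal N$ count these events among the blocks contained in $[\ln t,t]$.

By (A11), the probability of such a visit in the rest of $[\ln t,t]$ is $O(g/B+rB+t^{-c})=o(1)$. It therefore suffices to find $\mathbb P(\mathcal N=0)$.

Let $\Phi(z,y)$ be the probability that a block started at position $z$ in state $y$ comes within $r$ of the origin. Then $\int\langle\Phi\rangle\,d^2z=\alpha_{L/T}(r)$.

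Define $\Phi^\pm$ by using the radii $r\pm r^2$ and convolving with a fixed smooth probability density, rescaled to have support in a disc of radius $r^2$. Then $\Phi^-\le\Phi\le\Phi^+$. Lemma 2 applies to $\Phi^\pm$ with

$$
M_1=CrL,\qquad M_2=Cr^{-3}L,\qquad R=vL+2.
$$

Lemma 3 gives $\int\langle\Phi^\pm\rangle\,d^2z=(1+o(1))\,2rv\theta L$.

On $E_j$, block $j$ ends within $R$ of the origin. Block $j+i$ begins a time $h_i=g+(i-1)B$ later. Since $h_i\ge g$, the term $M_2e^{-ch_i}$ is negligible compared with $M_1/h_i$. For $i\ge L^3$, we also have $Rh_i^{-1/3}\to0$.

Let $q_i$ be the probability of $E_{j+i}$ conditional on the history through block $j$. Uniformly over histories in $E_j$, Eqs. (A8) and (A9) and Theorem 1 give

$$
q_i\le\frac{CrL}{h_i}\quad(i\ge1),\qquad
q_i=(1+o(1))\frac{b}{i\ln t}\quad(i\ge L^3),\qquad b=\frac{\theta\Delta x}{4\pi D}. \tag{C4}
$$

The same estimates hold for $\mathbb P(E_i)$, starting from time zero. The upper bounds for $i<L^3$ sum to $O(r(L/g+\ln L))=o(1)$.

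For fixed $m$, apply (C4) successively to

$$
\mathbb E\binom{\mathcal N}{m}=\sum_{j_1<\dots<j_m}\mathbb P(E_{j_1}\cap\dots\cap E_{j_m}).
$$

For an upper bound, let $j_1$ and all successive differences range over $[1,t]$. For a lower bound, restrict them to $[\ln t,\ t/(2mB)]$. Since $L$ and $B$ are of order $(\ln\ln t)^4$, each one-dimensional sum tends to $b$ in both cases. Hence

$$
\mathbb E\binom{\mathcal N}{m}\to b^m.
$$

These are the binomial moments of the geometric law with weights $b^j/(1+b)^{j+1}$, $j\ge0$, which is determined by its moments. Therefore

$$
\mathbb P\Big(\ln t\min_{\ln t\le s\le t}|Z_s|>x\Big)\to\frac1{1+b}.
$$

Finally, $1-J_0(R)^2=R^2/2+O(R^4)$, and $J_0^2$ is bounded away from one outside any neighborhood of zero. This gives Eq. (20). ∎

### 4. Several hopping ranges: proof of Theorem 3(iii)

Suppose that $d\ge2$ coefficients $\Delta_l$ are nonzero. Equation (3) holds with one term for each range, with coefficients $Z_t^{(l)}=\frac12\Delta_l\int_0^te^{il\eta(s)}ds$. Together they form a vector $\mathbf Z_t\in\mathbb R^{2d}$.

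In the proof of (A2), the projection on a unit vector becomes $X=\int_0^1\Theta(\eta(s))\,ds$. Here $\Theta$ ranges over a compact family of nonconstant trigonometric polynomials. With $\psi$ now the angle of the path without switches, (A4) becomes

$$
\partial_{t_1}X=2a\mu\int_{t_1}^{t_1+u}\Theta'[\psi(s)-2a\mu(s-t_1)]\,ds.
$$

If this vanished identically, then $\Theta'(\psi)\equiv0$. The zeros of $\Theta'$ are isolated, so $\psi$ would be constant. Then $\Theta'$ would vanish on an interval, which is impossible. The rest of the proof of (A2) is unchanged.

The proof of (A10) uses only (A2). In dimension $2d$ it gives

$$
\mathbb P(|\mathbf Z_n|\le R)\le C(R^{2d}n^{-d}+e^{-cn}).
$$

This is summable in $n$. The Borel–Cantelli lemma and the bounded speed imply $|\mathbf Z_t|\to\infty$ almost surely.

In the Bloch basis,

$$
\mathcal P_n(t)=\Big|\int_0^{2\pi}\frac{dk}{2\pi}\,e^{ink+i|\mathbf Z_t|\Psi(k)}\Big|^2,
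$$

where $\Psi$ belongs to a compact family of nonconstant real trigonometric polynomials. Their degree is at most the largest hopping range $M$. Since $\Psi''$ has at most $2M$ zeros counted with multiplicity, compactness gives $\max_{2\le j\le2M+2}|\Psi^{(j)}(k)|\ge c$.

The circle can thus be divided into a bounded number of intervals, on each of which one of these derivatives is bounded away from zero. Van der Corput's lemma [20] bounds an oscillatory integral by $C\lambda^{-1/j}$ when the $j$th derivative of its phase, $j\ge2$, has modulus at least $\lambda$. For $|\mathbf Z_t|\ge1$ this gives

$$
\sup_n\mathcal P_n(t)\le C|\mathbf Z_t|^{-1/(M+1)},
$$

which tends to zero almost surely. ∎
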